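\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\pw}{\textup{pw}}
\newcommand{\cpw}{\textup{cpw}}
\newcommand{\out}{\textup{out}}
\newcommand{\sn}{\textup{\texttt{s}}}
\newcommand{\csn}{\textup{\texttt{cs}}}
\newcommand{\mcsn}{\textup{\texttt{mcs}}}
\newcommand{\ME}{\textup{\texttt{ME}}}
\newcommand{\MCP}{\textup{\texttt{MCP}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\algrule}{\par\smallskip\hrule\smallskip\noindent}

\begin{document}

\title{The Exact Price of Connectivity for Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that $\cpw(G)\leq 2\pw(G)-1$ for every connected graph $G$ with at least one edge, where $\pw$ and $\cpw$ denote pathwidth and connected pathwidth. This improves Dereniowski's bound $2\pw(G)+1$ and is best possible for every value of the pathwidth. More generally, the largest connected pathwidth of a $q$-connected graph of pathwidth $k$ is exactly $2k-q$ if $k\geq 2q$, and $k$ otherwise. If a vertex of the first bag is prescribed, then the optimal bound is $2k$. The decompositions are computed in time $O(k(n+d))$ from a path decomposition of width $k$ with $d$ bags of an $n$-vertex graph.

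The same method gives $\csn(G)\leq 2\sn(G)-2$ for every connected graph that is not a path, where $\sn$ and $\csn$ are the search number and the connected search number. This bound is also optimal. It confirms the conjecture of Barri\`ere et al.\ that the ratio of the two numbers never exceeds $2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A path decomposition~\cite{RS83} describes a way of sweeping through a graph while keeping only a few vertices active at a time. The part that has already been swept may consist of many pieces. In a \emph{connected} path decomposition it has to stay in one piece. We determine exactly how much this requirement can increase the width.

The question comes from graph searching, where a team of searchers has to clear the edges of a contaminated graph $G$. The least number of searchers that suffices is the \emph{search number} $\sn(G)$. If the clear edges must form a connected subgraph at all times, we obtain the \emph{connected search number} $\csn(G)$. If moreover no clear edge may be contaminated again, we obtain the \emph{monotone connected search number} $\mcsn(G)$. (The rules are recalled in Section~\ref{sec:searching}.) Forbidding recontamination does not change $\sn(G)$~\cite{BS91,LaPaugh93}, but $\csn(G)<\mcsn(G)$ holds for some graphs~\cite{YDA09}.

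\subsection{Related work}

For a tree $T$ that is not a path, Barri\`ere et al.~\cite{BFFFNST12,BFST03} proved that $\csn(T)\leq 2\sn(T)-2$ and that this is tight. For $n$-vertex graphs they obtained $\csn(G)/\sn(G)=O(\log n)$, and they conjectured that the ratio is at most $2$ for all graphs~\cite{BFFFNST12}.

The closest earlier work is that of Dereniowski~\cite{Der12}. He gave an $O(dk^2)$-time algorithm that turns a path decomposition of width $k$ with $d$ bags into a connected one of width at most $2k+1$, also when a vertex of the first bag is prescribed. He deduced that $\mcsn(G)\leq 2\sn(G)+3$, which establishes the conjecture up to an additive constant. We are not aware of any later improvement of these bounds. Subsequent papers give a polynomial-time algorithm for each fixed value of the connected pathwidth~\cite{DOR19}, a linear fixed-parameter algorithm~\cite{KPT22}, and a study of the analogous notion for treewidth~\cite{APT21}.

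\subsection{This work}

Let $\kappa(G)$ be the vertex connectivity of $G$, and let $\cpw(G,h)$ be the least width of a connected path decomposition whose first bag contains the vertex $h$. For every connected graph $G$ with at least one edge we prove
\[
\cpw(G)\leq 2\pw(G)-\kappa(G)\leq 2\pw(G)-1
\qquad\text{and}\qquad
\cpw(G,h)\leq 2\pw(G)
\]
(Theorems~\ref{thm:algorithm} and~\ref{thm:bound}). Theorem~\ref{thm:exact} gives the exact worst case for every pathwidth and every connectivity. In particular, both $2\pw(G)-1$ and $2\pw(G)$ are attained for each value of $\pw(G)$. We also prove that $\mcsn(G)\leq 2\sn(G)-2$ whenever $G$ is not a path, and that $2\sn(G)-1$ searchers suffice from any homebase (Theorem~\ref{thm:search}). Thus the optimal bound for trees holds for all graphs.

From~\cite{Der12} we take the idea of growing a connected set in an auxiliary graph arranged along a line, and of paying for its border with the parts of the levels that it already covers. Our balance condition in Section~\ref{sec:median} is a relative of the nested expansions used there. The new ingredient is the rule by which the set grows: it always absorbs the \emph{median} of the places to which its outgoing edges lead. No branches or bottlenecks have to be computed. The saving of $\kappa(G)$ comes from adding fictitious outgoing edges at the left end of the line.

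\section{Preliminaries and basic definitions}
\label{sec:definitions}

Throughout, $G$ is a finite, simple, connected graph with $n\geq 2$ vertices. We write $N[v]$ for the set consisting of $v$ and its neighbors. The \emph{border} $\delta(S)$ of a set $S\subseteq V(G)$ consists of the vertices of $S$ that have a neighbor outside $S$. The graph $G$ is \emph{$q$-connected} if $n>q$ and the deletion of fewer than $q$ vertices always leaves it connected. The largest such $q$ is $\kappa(G)$.

\begin{observation}\label{obs:border}
If $G$ is $q$-connected, $S\subsetneq V(G)$ and $|S|\geq q$, then $|\delta(S)|\geq q$.
\end{observation}
Indeed, otherwise $\delta(S)$ would separate the nonempty sets $S\setminus\delta(S)$ and $V(G)\setminus S$.

\begin{defn}
A \emph{path decomposition} of $G$ is a sequence $\cP=(X_1,\ldots,X_d)$ of nonempty vertex sets, called \emph{bags}, such that each vertex lies in a nonempty set of consecutive bags and each edge has both ends in some bag. Its \emph{width} is $\max_i|X_i|-1$. It is \emph{connected} if $X_1\cup\cdots\cup X_i$ induces a connected subgraph for each $i$. The least width of a path decomposition is $\pw(G)$, and that of a connected one is $\cpw(G)$.
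\end{defn}

\begin{defn}
A \emph{layout} of $G$ is an ordering $(v_1,\ldots,v_n)$ of $V(G)$. Its \emph{prefixes} are the sets $P_i=\{v_1,\ldots,v_i\}$, with $P_0=\emptyset$, and its \emph{width} is $\max_i|\delta(P_i)|$. The layout is \emph{connected} if every nonempty prefix induces a connected subgraph. It is \emph{normal} if $N[v_1]$ is a prefix.
\end{defn}

If $S\subseteq S'$ both induce connected subgraphs, then the vertices of $S'\setminus S$ can be added to $S$ one at a time so that the set stays connected. Hence the members of any chain of connected sets are prefixes of a single connected layout. The next lemma is the standard correspondence between pathwidth and vertex separation~\cite{Kin92}.

\begin{lemma}\label{lem:layout}
\textup{(a)} A path decomposition of width $k$ yields a layout of width at most $k$. If the decomposition is connected, then the layout can be chosen to be connected and to start at any given vertex of the first bag.

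\textup{(b)} For a layout of width $k$, the sets $Z_i=\delta(P_{i-1})\cup\{v_i\}$, $i=1,\ldots,n$, form a path decomposition of width at most $k$. It is connected if the layout is.
\end{lemma}
\begin{proof}
(a) Order the vertices by the first bag in which they occur. For a connected decomposition, break ties using the remark above. Let $i<n$ and let $X_a$ be the first bag containing $v_{i+1}$. A vertex $u\in\delta(P_i)$ occurs in $X_a$ or earlier. It also shares a bag with a neighbor outside $P_i$, and that neighbor does not occur before $X_a$. Hence $u\in X_a$. So $\delta(P_i)\subseteq X_a\setminus\{v_{i+1}\}$.

(b) The vertex $v_j$ lies in $Z_i$ exactly when $i$ is between $j$ and the largest index of a vertex of $N[v_j]$, inclusive. An edge $\{v_j,v_i\}$ with $j<i$ has both ends in $Z_i$. Finally, $Z_1\cup\cdots\cup Z_i=P_i$.
\end{proof}

\begin{lemma}\label{lem:normal}
If $G$ has a layout of width at most $k$, then it has a normal layout of width at most $k$, and $\kappa(G)\leq k$.
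\end{lemma}
\begin{proof}
Let $p$ be the least index such that $N[x]\subseteq P_p$ for some vertex $x$. Then $\delta(P_{p-1})=P_{p-1}$, so $p-1\leq k$. Reorder $P_p$ so that it begins with $x$, followed by the neighbors of $x$. Only prefixes with at most $p-1\leq k$ vertices change, so the width is still at most $k$. Moreover, $\kappa(G)\leq\deg(x)\leq p-1\leq k$.
\end{proof}

\section{A median expansion procedure}
\label{sec:median}

This section contains the core of the argument. It deals with edge cuts of a multigraph, which will later be derived from a layout or from a search strategy.

\begin{defn}
An \emph{ordered multigraph} is a connected loopless multigraph $H$ whose \emph{nodes} are $1,\ldots,n$, where $n\geq 2$. For $j\in\{0,\ldots,n\}$, an edge \emph{crosses the gap $j$} if one of its ends is at most $j$ and the other is greater than $j$. We denote the number of such edges by $w_j$. The \emph{width} of $H$ is $\max_j w_j$.
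\end{defn}

An edge \emph{leaves} a set $C$ of nodes if exactly one of its ends is in $C$. Its end outside $C$ is then its \emph{target}. Let $\out(C)$ be the number of edges leaving $C$. Given an integer $q\geq 0$, the \emph{list} of $C$ is the nondecreasing sequence consisting of $q$ zeros and of the targets of the edges leaving $C$, with one entry for each edge. It has $\out(C)+q$ entries.

\algrule
\textbf{Procedure} $\ME$ (\emph{Median Expansion})
\algrule
\textbf{Input:} An ordered multigraph $H$, an integer $q$ with $0\leq q<n$, and a set $C_0$. If $q=0$, then $C_0=\{h\}$ for an arbitrary node $h$. If $q\geq 1$, then $C_0=\{1,\ldots,q\}$.\\
\textbf{Output:} Nodes $t_1,\ldots,t_m$ and sets $C_0\subset C_1\subset\cdots\subset C_m$.\\
\textbf{begin}\\
\hspace*{1.5em}$m:=0$.\\
\hspace*{1.5em}\textbf{while} $C_m\neq V(H)$ and $\out(C_m)\geq q$ \textbf{do}\\
\hspace*{3em}Let $a_1\leq\cdots\leq a_\ell$ be the list of $C_m$.\\
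\hspace*{3em}Set $t_{m+1}:=a_{\lfloor\ell/2\rfloor+1}$ and $C_{m+1}:=C_m\cup\{t_{m+1}\}$, and increment $m$.\\
\textbf{end procedure} $\ME$.
\algrule

Since $H$ is connected, in each iteration $\out(C_m)\geq\max\{1,q\}$, so $\ell\geq\max\{1,2q\}$. Thus $q<\lfloor\ell/2\rfloor+1\leq\ell$, and the chosen entry is a target rather than one of the zeros. Hence each $t_i$ lies outside $C_{i-1}$ and is adjacent to it, and the procedure stops. Note that $t_i\geq q+1$, and that $C_m=V(H)$ at the end if $q\leq 1$.

For a set $C$ and a gap $j$, let $L_j(C)$ be the number of entries of the list of $C$ that are at most $j$, and let $R_j(C)$ be the number of the remaining entries. Let $c_j(C)$ be the number of edges that cross the gap $j$ and have at least one end in $C$. We say that $C$ is \emph{balanced} if
\[
c_j(C)\geq\min\{L_j(C),R_j(C)\}\qquad\text{for each } j=q,\ldots,n.
\]

\begin{lemma}\label{lem:median}
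All sets $C_0,\ldots,C_m$ are balanced, and
\[
\out(C_i)\leq w_{t_i-1}+w_{t_i}-q\qquad\text{for each } i=1,\ldots,m.
\]
\end{lemma}
\begin{proof}
If $q=0$ and $C_0=\{h\}$, then $c_j(C_0)=L_j(C_0)$ for $j<h$ and $c_j(C_0)=R_j(C_0)$ for $j\geq h$. If $q\geq1$, then $c_j(C_0)=R_j(C_0)$ for $j\geq q$. So $C_0$ is balanced.

Suppose that $C=C_{i-1}$ is balanced. Put $t=t_i$ and $C'=C_i$, and let $\ell$ be the length of the list of $C$. At most $\ell/2$ entries of this list are smaller than $t$, and at most $\ell/2$ are greater than $t$. Hence $L_j(C)\leq R_j(C)$ for $j<t$, and $R_j(C)\leq L_j(C)$ for $j\geq t$. As $C$ is balanced,
\begin{equation}\label{eq:before}
c_j(C)\geq L_j(C)\ \text{ for } q\leq j<t,
\qquad
c_j(C)\geq R_j(C)\ \text{ for } t\leq j\leq n.
\end{equation}

Call an edge \emph{new} if it joins $t$ to a node outside $C'$. The new edges are exactly those that have an end in $C'$ but none in $C$. So $c_j(C')-c_j(C)$ is the number of new edges crossing the gap $j$. The list of $C'$ arises from the list of $C$ by deleting all entries equal to $t$ and inserting the targets of the new edges.

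If $j<t$, then the deleted entries are not counted by $L_j$, and a new edge has its target at most $j$ exactly when it crosses the gap $j$. Thus $L_j$ and $c_j$ increase by the same amount. If $j\geq t$, then the deleted entries are not counted by $R_j$, and a new edge has its target greater than $j$ exactly when it crosses the gap $j$. Thus $R_j$ and $c_j$ increase by the same amount. Therefore~\eqref{eq:before} also holds with $C'$ in place of $C$. In particular, $C'$ is balanced.

Finally, no entry of the list of $C'$ equals $t$, and $t-1\geq q$. By~\eqref{eq:before} for $C'$,
\[
\out(C')+q=L_{t-1}(C')+R_t(C')\leq c_{t-1}(C')+c_t(C')\leq w_{t-1}+w_t. \qedhere
\]
\end{proof}

\section{The algorithm}
\label{sec:algorithm}

Fix a layout of $G$ and name the vertices $1,\ldots,n$ in this order.

\begin{defn}
For a vertex $v$, let $U_v$ consist of $v$ and of its neighbors greater than $v$. Let $Q_v$ be a path that visits the elements of $U_v$ in increasing order. The multigraph $H$ \emph{derived} from the layout has the nodes $1,\ldots,n$ and is the edge-disjoint union of the paths $Q_1,\ldots,Q_n$.
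\end{defn}

The two ends of every edge of $G$ lie on a common path $Q_v$, so $H$ is connected. The path $Q_v$ has one edge crossing the gap $j$ if $v\in\delta(P_j)$, and none otherwise. Hence $w_j=|\delta(P_j)|$, and $H$ is an ordered multigraph of the same width as the layout.

An edge of $H$ need not be an edge of $G$. To pass from $H$ back to $G$, we associate with a set $C$ of nodes the set
\[
\wh C=\{v\in V(G)\colon U_v\cap C\neq\emptyset\}.
\]
It consists of the elements of $C$ and of their smaller neighbors in $G$.

\algrule
\textbf{Algorithm} $\MCP$ (\emph{Median Connected Pathwidth})
\algrule
\textbf{Input:} A graph $G$, a path decomposition $\cP$ of $G$ of width $k$, and either an integer $q\geq 1$ such that $G$ is $q$-connected, or a vertex $h$. In the latter case we put $q=0$.\\
\textbf{Output:} A connected path decomposition of $G$.
\begin{enumerate}
\item Compute a normal layout of width at most $k$ (Lemmas~\ref{lem:layout} and~\ref{lem:normal}) and its derived multigraph $H$.
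\item Run $\ME$ on $H$ and $q$, with $C_0=\{1,\ldots,q\}$ if $q\geq1$ and $C_0=\{h\}$ if $q=0$.
\item If $q\geq 1$, let $\sigma=(1,\ldots,q)$. Otherwise let $\sigma$ consist of $h$ followed by its smaller neighbors.
\item For $i=1,\ldots,m$, append to $\sigma$ first $t_i$ and then the smaller neighbors of $t_i$ in $G$, skipping the vertices that are already in $\sigma$.
\item Return the path decomposition obtained from $\sigma$ by Lemma~\ref{lem:layout}(b).
\end{enumerate}
\textbf{end algorithm} $\MCP$.
\algrule

The vertices in $\sigma$ form the set $\wh C_0$ after Step~3, and the set $\wh C_i$ after the $i$-th round of Step~4. The following lemma controls the borders of these sets and of the prefixes between them.

\begin{lemma}\label{lem:transfer}
Let $C$ be a possibly empty set of nodes, let $t\notin C$, and let $D=C\cup\{t\}$. If $\wh C\cup\{t\}\subseteq S\subseteq\wh D$, then $|\delta(S)|\leq\out(D)$. In particular, $|\delta(\wh D)|\leq\out(D)$ for every nonempty set $D$.
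\end{lemma}
\begin{proof}
Note that $D\subseteq S$. Call a vertex $v$ \emph{split} if $U_v$ meets both $D$ and its complement. For such a vertex, $Q_v$ contains an edge leaving $D$. So there are at most $\out(D)$ split vertices.

Let $u\in\delta(S)\setminus\{t\}$. The set $U_u$ meets $D$, because $u\in\wh D$. Suppose that $U_u\subseteq D$. Then $u\in C$, so the smaller neighbors of $u$ lie in $\wh C\subseteq S$, while the greater ones lie in $D\subseteq S$. This contradicts $u\in\delta(S)$. Hence $u$ is split.

We are done unless $t\in\delta(S)$ and $t$ is not split. In that case $U_t\subseteq D\subseteq S$, so $t$ has a smaller neighbor $u\notin S$. The set $U_u$ contains $t\in D$ and $u\notin D$. Thus $u$ is a split vertex outside $\delta(S)$, and we count it in place of $t$.
\end{proof}

\begin{lemma}\label{lem:correct}
The sequence $\sigma$ computed by $\MCP$ is a connected layout of $G$.
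\end{lemma}
\begin{proof}
In Step~3 every vertex after the first is adjacent to the first. For $q\geq1$ this holds because the layout is normal and the vertex $1$ has degree at least $q$.

Consider the $i$-th round of Step~4. The node $t_i$ is joined to $C_{i-1}$ by an edge of some path $Q_v$. Then $v\in\wh C_{i-1}$ and $t_i\in U_v$. So either $t_i=v$ is already in $\sigma$, or $t_i$ is adjacent in $G$ to the vertex $v$, which is in $\sigma$. The other vertices appended in this round are adjacent to $t_i$. Hence all prefixes of $\sigma$ are connected.

It remains to show that $\wh C_m=V(G)$. This is clear if $C_m=V(H)$. Otherwise $\ME$ stopped because $\out(C_m)<q$. Then $q\geq1$, $|\wh C_m|\geq q$, and $|\delta(\wh C_m)|<q$ by Lemma~\ref{lem:transfer}. Observation~\ref{obs:border} gives $\wh C_m=V(G)$.
\end{proof}

\section{The width guarantee and the running time}
\label{sec:bound}

\begin{lemma}\label{lem:width}
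The layout $\sigma$ has width at most $2k-q$.
\end{lemma}
\begin{proof}
Let $S$ be a nonempty prefix of $\sigma$. Suppose first that $S$ is formed in Step~3. If $q\geq1$, then $|\delta(S)|\leq q\leq 2k-q$, since $q\leq k$ by Lemma~\ref{lem:normal}. If $q=0$, then Lemma~\ref{lem:transfer} with $C=\emptyset$ and $t=h$ gives
\[
|\delta(S)|\leq\out(\{h\})\leq w_{h-1}+w_h\leq 2k.
\]
If $S$ is formed in the $i$-th round of Step~4, then $\wh C_{i-1}\cup\{t_i\}\subseteq S\subseteq\wh C_i$. By Lemmas~\ref{lem:transfer} and~\ref{lem:median}, $|\delta(S)|\leq\out(C_i)\leq 2k-q$.
\end{proof}

\begin{lemma}\label{lem:time}
If $\cP$ has $d$ bags, then $\MCP$ runs in time $O(k(n+d))$.
\end{lemma}
\begin{proof}
The first layout is read off from $\cP$ in time $O(kd)$. In it each vertex has at most $k$ smaller neighbors, so $|E(H)|=|E(G)|\leq kn$. Making the layout normal, constructing $H$, and sorting all adjacency lists by bucket sort take time $O(kn)$.

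Every node of $H$ has degree at most $2k$. Every list formed by $\ME$ has at most $2k$ entries: this holds for $C_0$ because $w_q+q\leq 2k$ and $\out(\{h\})\leq 2k$, and for the other sets by Lemma~\ref{lem:median}. So each of the fewer than $n$ iterations takes time $O(k)$, by merging two sorted lists.

Steps~3 and~4 take time $O(kn)$. So does Step~5, if we keep for each vertex the number of its neighbors outside the current prefix.
\end{proof}

Since $n\leq(k+1)d$, this running time is never worse than the $O(dk^2)$ of~\cite{Der12}. Lemmas~\ref{lem:layout}, \ref{lem:correct}, \ref{lem:width} and~\ref{lem:time} give our main upper bounds.

\begin{theorem}\label{thm:algorithm}
Let $q\geq 1$. Given a $q$-connected $n$-vertex graph and its path decomposition of width $k$ with $d$ bags, one can compute in time $O(k(n+d))$ a connected path decomposition of width at most $2k-q$ with $n$ bags. Within the same time one can compute a connected path decomposition of width at most $2k$ whose first bag contains a prescribed vertex. \qed
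\end{theorem}

\begin{theorem}\label{thm:bound}
For every connected graph $G$ with at least one edge and every $h\in V(G)$,
\[
\cpw(G)\leq 2\pw(G)-\kappa(G)\leq 2\pw(G)-1
\qquad\text{and}\qquad
\cpw(G,h)\leq 2\pw(G).
\]
\end{theorem}

\section{Tightness of the bounds}
\label{sec:tight}

We first show that connectivity costs nothing when the pathwidth is less than twice the vertex connectivity. We then show that Theorem~\ref{thm:bound} is optimal in all remaining cases.

\begin{lemma}\label{lem:small}
If $G$ is $q$-connected and $\pw(G)<2q$, then $\cpw(G)=\pw(G)$.
\end{lemma}
\begin{proof}
Let $k=\pw(G)$ and take a normal layout of width at most $k$. Let $K_i$ be the vertex set of the component of $G[P_i]$ that contains $v_1$. The border of any component of $G[P_i]$ is contained in $\delta(P_i)$. We claim that
\begin{equation}\label{eq:other}
P_i\setminus K_i\subseteq\delta(P_i).
\end{equation}
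If $P_i\subseteq N[v_1]$, then $K_i=P_i$. Otherwise $N[v_1]\subseteq K_i$. If~\eqref{eq:other} fails, then another component contains $N[y]$ for some vertex $y$. Both components have more than $q$ vertices, so each has at least $q$ border vertices by Observation~\ref{obs:border}. Then $|\delta(P_i)|\geq 2q>k$, a contradiction.

Take a connected layout that has all the sets $K_1\subseteq\cdots\subseteq K_n=V(G)$ as prefixes. We know that $|\delta(K_i)|\leq k$. Any other nonempty prefix $S$ satisfies $K_{i-1}\subsetneq S\subsetneq K_i$ for some $i$. The set $Y=\delta(P_{i-1})\cup\{v_i\}$ has at most $k+1$ elements. It contains $\delta(K_{i-1})$ and, by~\eqref{eq:other}, also $K_i\setminus K_{i-1}$. Hence $Y$ contains $\delta(S)$ and at least one vertex outside $S$. So $|\delta(S)|\leq k$, and Lemma~\ref{lem:layout}(b) completes the proof.
\end{proof}

For $r\geq 1$, let $A_r$ be the graph whose vertices are the integers of absolute value at most $2r^2+2r$, two of them being adjacent if they differ by at most $r$. The sets of $r+1$ consecutive integers are cliques and form a path decomposition, so $\pw(A_r)=r$. The graph is $r$-connected, because after deleting fewer than $r$ vertices, consecutive remaining vertices are still adjacent.

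\begin{observation}\label{obs:power}
Let $S\subseteq V(A_r)$ contain $N[v]$ and a path from $v$ to one of the vertices $1,\ldots,r$. Then $|S|\geq 2r+1$.
\end{observation}
Indeed, if $|v|\leq 2r^2+r$, then $|N[v]|=2r+1$. Otherwise $v$ differs from each of $1,\ldots,r$ by more than $2r^2$, so the path has more than $2r$ edges.

\begin{lemma}\label{lem:lowerhome}
$\cpw(A_k,1)\geq 2k$ for each $k\geq1$.
\end{lemma}
\begin{proof}
In a connected layout starting at the vertex $1$, let $P_i$ be the first prefix that contains $N[v]$ for some $v$. Observation~\ref{obs:power} gives $i\geq 2k+1$, and $\delta(P_{i-1})=P_{i-1}$. Now apply Lemma~\ref{lem:layout}(a).
\end{proof}

\begin{lemma}\label{lem:lower}
For all $q\geq1$ and $k\geq 2q$ there is a $q$-connected graph $G$ with $\pw(G)\leq k$ and $\cpw(G)\geq 2k-q$.
\end{lemma}
\begin{proof}
Put $r=k-q\geq q$. Take four disjoint copies of $A_r$ and a set $W$ of $q$ further vertices. Join every vertex of $W$ to the vertices $1,\ldots,q$ of every copy, and call the resulting graph $G$. Concatenating the path decompositions of the copies and adding $W$ to all bags gives $\pw(G)\leq r+q=k$.

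After deleting fewer than $q$ vertices, each copy is still connected and retains one of its vertices $1,\ldots,q$, and some vertex of $W$ remains. Hence $G$ is $q$-connected. For the same reason, so is the graph obtained from $G$ by removing one copy.

Consider a connected layout of $G$. For a copy $B$, let $\tau(B)$ be the least $i$ such that $P_i$ contains some vertex of $B$ together with all its neighbors in $B$. The vertex $v_{\tau(B)}$ belongs to $B$, so the four values of $\tau$ are distinct. Name the copies so that $\tau(B_1)<\tau(B_2)<\tau(B_3)<\tau(B_4)$. Choose $B\in\{B_2,B_3\}$ that does not contain $v_1$, and put $S=P_{\tau(B)-1}$.

Let $v$ be a vertex of $B$ that witnesses the value $\tau(B)$. The prefix $P_{\tau(B)}$ contains a path from $v$ to $v_1$, and this path first leaves $B$ at one of the vertices $1,\ldots,q$. By Observation~\ref{obs:power}, $P_{\tau(B)}$ has at least $2r+1$ vertices in $B$. So $S$ has at least $2r$ vertices in $B$, and by the choice of $\tau(B)$ they all belong to $\delta(S)$.

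The set $S\setminus V(B)$ contains at least $r+1>q$ vertices of $B_1$ and misses a vertex of $B_4$. Observation~\ref{obs:border}, applied in $G-V(B)$, gives $q$ further vertices of $\delta(S)$. Thus $|\delta(S)|\geq 2r+q=2k-q$, and Lemma~\ref{lem:layout}(a) applies.
\end{proof}

\begin{theorem}\label{thm:exact}
For all $1\leq q\leq k$,
\[
\max\{\cpw(G)\colon G\text{ is $q$-connected},\ \pw(G)=k\}=
\begin{cases}
k & \text{if } k<2q,\\
2k-q & \text{if } k\geq 2q.
\end{cases}
\]
In particular, the maximum over all connected graphs of pathwidth $k$ is $2k-1$. The maximum of $\cpw(G,h)$ over all $q$-connected graphs $G$ of pathwidth $k$ and all $h\in V(G)$ is $2k$.
\end{theorem}
\begin{proof}
The graph $A_k$ is $q$-connected and has pathwidth $k$. Together with Lemma~\ref{lem:small} this settles the case $k<2q$. Together with Lemma~\ref{lem:lowerhome} and Theorem~\ref{thm:bound} it proves the last statement. For $k\geq 2q$ the upper bound is Theorem~\ref{thm:bound}. The graph of Lemma~\ref{lem:lower} attains it, and its pathwidth is exactly $k$ because $2k-q\leq\cpw(G)\leq 2\pw(G)-q$.
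\end{proof}

\section{Applications in graph searching}
\label{sec:searching}

Initially all edges of $G$ are contaminated. A move places a searcher on a vertex, removes a searcher, or slides a searcher along an edge. Sliding from $u$ to $v$ clears the edge $\{u,v\}$ if another searcher stays on $u$ or if all other edges at $u$ are clear. A clear edge is recontaminated as soon as it shares an unoccupied vertex with a contaminated edge. A \emph{strategy} is a sequence of moves after which all edges are clear. It is \emph{monotone} if no edge is ever recontaminated, and \emph{connected} if the clear edges always form a connected subgraph. It has \emph{homebase} $h$ if all searchers start on $h$ and afterwards only slide. Let $\mcsn(G,h)$ be the least number of searchers in a monotone connected strategy with homebase $h$.

We use the theorem of LaPaugh~\cite{LaPaugh93} (see also~\cite{BS91}) that every graph $G$ has a monotone strategy with $\sn(G)$ searchers. Recall also that a connected graph has search number $1$ exactly when it is a path.

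To obtain the optimal constant we apply $\ME$ to a multigraph built directly from a strategy. The construction is in the spirit of the equality of search number and cutwidth for graphs of maximum degree three~\cite{MS89}.

Fix a monotone strategy with $k$ searchers. Let $e_1,\ldots,e_\mu$ be the edges of $G$ in the order in which they are cleared, and let $e_i$ be cleared by sliding from $x_i$ to $y_i$. Define a multigraph $H$ on the nodes $1,\ldots,2\mu$ as follows. The node $2i-1$ \emph{belongs} to $x_i$, the node $2i$ belongs to $y_i$, and these two nodes are joined by an edge called the \emph{link} of $e_i$. For each vertex $v$ of $G$, the nodes that belong to $v$ are joined in increasing order by a path $Q_v$. Then $H$ is connected, and every node has degree $1$, $2$ or $3$.

\begin{lemma}\label{lem:strategywidth}
The ordered multigraph $H$ has width at most $k$.
\end{lemma}
\begin{proof}
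No link crosses the gap $2i$. If $Q_v$ crosses it, then just after $e_i$ is cleared, $v$ is incident with both a clear and a contaminated edge. Hence $v$ is occupied at that moment, and $w_{2i}\leq k$.

The only link crossing the gap $2i-1$ is that of $e_i$. We charge it to the searcher who slides along $e_i$. Suppose that $Q_v$ crosses this gap, and consider the moment just before the slide. If $v=x_i$, then $v$ is incident with a contaminated edge other than $e_i$, so a second searcher is on $v$. If $v\neq x_i$, then $v$ is incident with both a clear and a contaminated edge, so it is occupied, and not by the searcher about to slide. Hence $w_{2i-1}\leq k$.
\end{proof}

\begin{lemma}\label{lem:simulate}
Let $C_0\subset\cdots\subset C_m=V(H)$, where $C_0$ consists of one node of $Q_h$ and each further set arises from the previous one by adding one adjacent node. If $\out(C_i)\leq b$ for all $i$, then $\mcsn(G,h)\leq b$.
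\end{lemma}
\begin{proof}
For a set $C$ of nodes, let $F(C)$ be the set of edges of $G$ whose links have both ends in $C$. Let $g_v(C)$ be the number of edges leaving $C$ whose end in $C$ lies on $Q_v$. Thus $\sum_v g_v(C)=\out(C)$. We use the following fact.
\begin{quote}
$(*)$ If $Q_v$ meets $C$ and $e\notin F(C)$ is incident with $v$, then $g_v(C)$ counts an edge of $Q_v$ or the link of $e$.
\end{quote}
Indeed, either some edge of $Q_v$ leaves $C$, or $Q_v$ lies in $C$ and then the link of $e$ leaves $C$.

For $C=C_0,\ldots,C_m$ in turn we reach a position with three properties:
\begin{itemize}
\item[$\circ$] the set of clear edges is $F(C)$;
\item[$\circ$] each vertex $v$ holds exactly $g_v(C)$ searchers;
\item[$\circ$] the clear edges together with $h$ form a connected subgraph, which contains each $v$ such that $Q_v$ meets $C$.
\end{itemize}
By $(*)$, in such a position each vertex incident with both a clear and a contaminated edge is occupied. The first position is reached by placing $\out(C_0)$ searchers on $h$.

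Let $D=C\cup\{t\}$ be the next set. Let $t$ belong to $v$ and be an end of the link of $e=\{u,v\}$.

\emph{Case 1: the other end of the link is not in $C$.} Then $t$ is joined to $C$ by an edge of $Q_v$. We have $F(D)=F(C)$, and $g_x(D)=g_x(C)$ for all $x\neq v$. Place or remove searchers on $v$ until it holds $g_v(D)$ of them. It stays occupied, because the link of $e$ leaves $D$.

\emph{Case 2: the other end of the link is in $C$.} Then $g_u(C)$ counts this link. If another edge at $u$ is contaminated, then $g_u(C)\geq2$ by $(*)$. So sliding a searcher from $u$ to $v$ clears $e$ without recontamination. Now the set of clear edges is $F(D)$, and each $x\neq v$ holds $g_x(D)$ searchers. Place or remove searchers on $v$ until it holds $g_v(D)$ of them. By $(*)$, it becomes unoccupied only if all its edges are clear.

In both cases the three properties are restored, and at most $\max\{\out(C),\out(D)\}\leq b$ searchers are used. The resulting strategy is monotone and connected. All placements occur in the connected subgraph formed by $h$ and the clear edges. So we may start with all $b$ searchers on $h$, leave a searcher in place instead of removing him, and replace each placement by walking a spare searcher along clear edges.
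\end{proof}

\begin{theorem}\label{thm:search}
For every connected graph $G$ that is not a path and every $h\in V(G)$,
\[
\csn(G)\leq\mcsn(G)\leq 2\sn(G)-2
\qquad\text{and}\qquad
\mcsn(G,h)\leq 2\sn(G)-1.
\]
\end{theorem}
\begin{proof}
Let $k=\sn(G)\geq2$, and build $H$ from a monotone strategy with $k$ searchers. For the first bound run $\ME$ with $q=1$ and $C_0=\{1\}$. For the second run it with $q=0$ and with $C_0$ consisting of a node of $Q_h$. In both cases $C_m=V(H)$. By Lemma~\ref{lem:simulate}, it suffices to prove by induction that $\out(C_i)\leq 2k-1-q$ for all $i$.

If $q=1$, then $\out(C_0)=w_1\leq k\leq 2k-2$. If $q=0$, then $\out(C_0)\leq 3\leq 2k-1$. Let $i\geq1$ and $t=t_i$. If $t$ has degree $2$, then $\out(C_i)\leq\out(C_{i-1})$, because $t$ is adjacent to $C_{i-1}$. Otherwise the degree of $t$ is odd. The difference $w_t-w_{t-1}$ equals the number of edges from $t$ to greater nodes minus the number of edges from $t$ to smaller nodes, so it is odd too. By Lemma~\ref{lem:strategywidth}, $w_{t-1}+w_t\leq 2k-1$. Lemma~\ref{lem:median} now gives $\out(C_i)\leq 2k-1-q$.
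\end{proof}

The proof converts a given monotone strategy in polynomial time. The first bound is known to be attained by trees~\cite{BFFFNST12,BFST03}. For completeness we check, by the usual argument for binary trees, that both bounds are attained.

\begin{theorem}\label{thm:searchtight}
For each $k\geq2$ there is a tree $T$ with a vertex $h$ such that $\sn(T)=k$, $\csn(T)=\mcsn(T)=2k-2$ and $\mcsn(T,h)=2k-1$.
\end{theorem}
\begin{proof}
We define trees $T_j$, each with a distinguished leaf called the \emph{top}, whose edge is called the \emph{stem}. The tree $T_0$ is a single edge. The tree $T_{j+1}$ is obtained from a new stem by identifying its lower end with the tops of two copies of $T_j$. Let $T=T_{2k-2}$ and let $h$ be its top.

The tree $T_{j+2}$ consists of a path on three vertices, with two copies of $T_j$ attached at each end and the stem attached in the middle. One searcher can walk along this path while the others clear the attached parts. So $\sn(T_{j+2})\leq\sn(T_j)+1$, and hence $\sn(T)\leq k$.

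Fix a monotone connected strategy for $T$. Let $B$ be one of the copies of $T_j$ that occur in the construction of $T$, and suppose that its stem is cleared before its other edges. We claim that during some move clearing an edge of $B$, at least $j$ searchers stand still on vertices of $B$ other than its top.

This is trivial for $j=0$. For $j\geq 1$, let $B'$ and $B''$ be the two copies of $T_{j-1}$ below the stem of $B$. By connectedness, the induction hypothesis applies to both. Say that the move it provides for $B'$ comes first. Before and after this move, the stem of $B$ is clear and $B''$ has a contaminated edge. So some vertex of $B''$ is incident with a clear and a contaminated edge both before and after the move, and a searcher stands still on it. This vertex is not among the vertices of $B'$ other than its top, which proves the claim.

If the homebase is $h$, then the claim applies to $T$ itself. Counting the sliding searcher, we get $\mcsn(T,h)\geq 2k-1$. In any case, one of the two copies of $T_{2k-3}$ does not contain the first cleared edge, and the claim applies to that copy. So $\mcsn(T)\geq 2k-2$. Theorem~\ref{thm:search} now forces $\sn(T)=k$ and equality in both bounds. Finally, $\csn(T)=\mcsn(T)$ holds for every tree~\cite{BFFFNST12,BFFS02}.
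\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The median rule gives the following exact answers.
\begin{itemize}
\item[$\circ$] A connected graph of pathwidth $k\geq1$ has connected pathwidth at most $2k-1$, and at most $2k$ if the starting vertex is prescribed. For $q$-connected graphs the first bound becomes $2k-q$ when $k\geq 2q$, and $k$ otherwise. None of these values can be lowered.
\item[$\circ$] A connected graph of search number $k\geq2$ has a monotone connected strategy with $2k-2$ searchers, and one with $2k-1$ searchers from any homebase. Both numbers are optimal. Paths satisfy $\csn=\sn=1$, so $\csn(G)<2\sn(G)$ for every connected graph with an edge, and the conjecture of~\cite{BFFFNST12} follows.
\item[$\circ$] Since $\sn(G)\leq\csn(G)$, we also obtain $\mcsn(G)\leq 2\csn(G)-2$ for graphs other than paths. We do not know the best possible bound on $\mcsn(G)$ in terms of $\csn(G)$.
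\end{itemize}

\end{document}
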